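\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\equi}{\mathop{\sim}\limits}

\begin{document}

\begin{center}
{\LARGE \textbf{A short proof of the penalization of integrated\\
\vspace{.3cm}
Brownian motion by its $n^{\text{th}}$ passage time}}\\
\vspace{.8cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract:} Profeta showed that the $n^{\text{th}}$ zero of integrated Brownian motion has a tail of order $t^{-1/4}(\ln t)^{n-1}$, and that conditioning this zero to be large gives a limiting process which does not depend on $n$. We give a short proof of this theorem, with the exact asymptotic from every point of the half-plane. It rests on McKean's law for a single excursion, Rice's formula and dominated convergence. The case $n=1$, due to Groeneboom, Jongbloed and Wellner, is obtained along the way. We also correct the constant of the original statement by a factor $2^{1-n}$.

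\section{Introduction}

For a process which oscillates forever, the event of having fewer than $n$ zeros is negligible. To condition on it, one imposes the constraint up to a time $t$, and looks for the limit as $t\to+\infty$ of the resulting law on a fixed time interval. This is an instance of penalization in the sense of Roynette, Vallois and Yor, see \cite{RY}. For Brownian motion and $n=1$, the limit is the three-dimensional Bessel process.

We consider here a Brownian motion $B$ started from $y$ and its integral
$$X_t=x+\int_0^t B_u\,du .$$
We write $\Pb_{(x,y)}$ for the law of the strong Markov process $(X,B)$, and $(\F_t)$ for its natural filtration. The successive passage times at $0$ are
$$\tau_0=0,\qquad \tau_n=\inf\{t>\tau_{n-1};\; X_t=0\}.$$

McKean \cite{McK} found the law of $(\tau_1,B_{\tau_1})$ when $x=0$, and Lachal extended it to any starting point \cite{Lac1} and to any $n$ \cite{Lac2}. Groeneboom, Jongbloed and Wellner \cite{GJW} obtained the asymptotic of $\Pb_{(x,y)}(\tau_1>t)$ and constructed the process conditioned to stay positive. Profeta \cite[Section 3]{Pro} then gave the asymptotic of $\Pb_{(x,y)}(\tau_n>t)$, and deduced that conditioning on $\{\tau_n>t\}$ leads to this same process for every $n$. His proof starts from the results of \cite{GJW} and from Lachal's expression of the law of $\tau_n$ as an integral of Macdonald functions over their index. This integral is expanded with the help of cosine and Lebedev transforms and a Tauberian theorem, and a second Tauberian argument handles the general starting point. Later, Profeta and Simon \cite{PS} treated integrated stable processes by scaling, products of independent variables and Mellin transforms. Their method gives the order of the tail, but not the equivalent which penalization requires. The logarithmic factors are also known in the physics literature, see \cite{DGL} and the survey \cite{Bur}.

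The purpose of this note is to prove Profeta's theorem directly. The only explicit passage law we use is McKean's, for $n=1$ and the starting point $(0,1)$. We need no result of \cite{GJW, Lac1, Lac2, Pro}, no integral transform and no Tauberian theorem. The other penalizations studied in \cite{Pro}, by the last passage time and by the supremum, are not discussed.\\

\noindent
The note is organized in the following way:
\begin{itemize}
\item[-] Section \ref{sec:2} fixes the notation and states the formulae of McKean and Rice.
\item[-] Section \ref{sec:3} contains the theorem and its proof. From $(0,1)$, each new excursion multiplies the tail by a logarithm. An alternating sum over the zeros then reduces any starting point to $(0,1)$.
\item[-] Two routine computations are collected in Section \ref{sec:4}.
\end{itemize}

\section{Preliminaries}\label{sec:2}

\subsection{Notations}

The letter $C$ denotes a finite constant, which may depend on $n$ and on the starting point. Under $\Pb_{(x,y)}$, the density of $(X_s,B_s)$ at $(0,z)$ equals
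\begin{equation}\label{eq:p}
p_s(z)=\frac{\sqrt3}{\pi s^2}\exp\left(-\frac{6x^2}{s^3}-\frac{6x(z+y)}{s^2}-\frac{2(z^2+zy+y^2)}{s}\right).
\end{equation}
For $x>0$ and $y\in\R$, we define a signed measure on $(0,+\infty)^2$ and a function $h$ by
$$\nu(ds,dw)=w\,\big(p_s(-w)-p_s(w)\big)\,ds\,dw,\qquad\qquad h(x,y)=\int \sqrt{w}\;\nu(ds,dw).$$
This is the function $h$ of \cite{GJW,Pro}. It is finite by the following Gaussian estimate, which is checked in Section \ref{sec:4}.

\begin{lemma}\label{lem:gauss}
For $x>0$, $y\in\R$ and $t>0$,
$$\int_0^t\!\int_\R |z|\,p_s(z)\,dz\,ds<\infty\qquad\text{and}\qquad \int (1+s+w^2)^{1/4}\,|\nu|(ds,dw)<\infty .$$
\end{lemma}

We set $V_n=|B_{\tau_n}|$ and, for $n\geq0$ and $t\in\R$,
$$F_n(t)=\Pb_{(0,1)}(\tau_n>t).$$
In particular $F_n=1$ on $(-\infty,0)$, $F_0=0$ on $[0,+\infty)$, and $F_{n-1}\leq F_n$.

For $\lambda\neq0$, the process $(\lambda^3X_{t/\lambda^2},\lambda B_{t/\lambda^2})$ has law $\Pb_{(\lambda^3x,\lambda y)}$ under $\Pb_{(x,y)}$. By scaling and the zero-one law, $X$ takes both signs at arbitrarily large times, so that every $\tau_n$ is finite. For the starting points considered below, $V_j>0$ a.s. (see the next subsection), and the strong Markov property and scaling give
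\begin{equation}\label{eq:markov}
\Pb_{(x,y)}\big(\tau_{j+k}>t\,\big|\,\F_{\tau_j}\big)=F_k\left(\frac{t-\tau_j}{V_j^2}\right)\qquad (j\geq1,\ k\geq0).
\end{equation}

\subsection{The formulae of McKean and Rice}

McKean \cite{McK} proved that, under $\Pb_{(0,1)}$, the pair $(\tau_1,V_1)$ has density
\begin{equation}\label{eq:mck}
f(t,z)=\frac{3z}{\pi\sqrt2\,t^2}\,e^{-2(1-z+z^2)/t}\int_0^{4z/t}e^{-3\theta/2}\frac{d\theta}{\sqrt{\pi\theta}}\qquad (t,z>0).
\end{equation}
We use it only through two classical consequences \cite{McK,Gol}, whose derivation is recalled in Section \ref{sec:4}:
\begin{equation}\label{eq:marg}
\Pb_{(0,1)}(V_1\in dz)=\frac{3}{2\pi}\,\frac{z^{3/2}}{1+z^3}\,dz,\qquad\quad
F_1(t)\equi_{t\to+\infty}\frac{c_1}{t^{1/4}},\quad c_1=\frac{3\,\Gamma(1/4)}{2^{3/4}\pi^{3/2}}.
\end{equation}

The second tool is Rice's formula with weights, see \cite[Proposition 1.20, Theorems 6.2 and 6.4]{AW}. Let $Z$ be a Gaussian process with $\mathcal C^1$ paths on $(0,+\infty)$, such that $(Z_s,Z'_s)$ has a non-degenerate density $\rho_s$ for every $s>0$. Then a.s. $Z'$ does not vanish at any zero of $Z$, and the point process $\{(s,Z'_s);\ Z_s=0\}$ has intensity $|z|\rho_s(0,z)\,ds\,dz$.

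We apply this to $X$ under $\Pb_{(x,y)}$ with $x>0$. Its zeros are simple and do not accumulate, so they are the $\tau_j$, $j\geq 1$, and $B_{\tau_j}$ has the sign of $(-1)^j$. For every Borel function $g$ which is non-negative, or which makes the right-hand side absolutely convergent,
\begin{equation}\label{eq:rice}
\sum_{j\geq1}\E_{(x,y)}\big[g(\tau_j,B_{\tau_j})\big]=\int_0^{+\infty}\!\!\int_\R g(s,z)\,|z|\,p_s(z)\,dz\,ds .
\end{equation}

\section{Penalization with the $n^{\text{th}}$ passage time}\label{sec:3}

For $n\geq1$, we put
$$c_n=\frac{c_1}{(n-1)!}\left(\frac{3}{4\pi}\right)^{n-1}.$$

\subsection{Starting from the axis}

\begin{proposition}\label{prop:axis}
For $n\geq1$ and $b\neq0$,
$$\Pb_{(0,b)}(\tau_n>t)=F_n(t/b^2)\;\equi_{t\to+\infty}\;c_n\sqrt{|b|}\;\frac{(\ln t)^{n-1}}{t^{1/4}} .$$
\end{proposition}

Since $F_n$ is non-increasing and at most $1$, this asymptotic implies, for the same $n$,
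\begin{equation}\label{eq:bounds}
F_n(u)\leq C\,\frac{\ln^{n-1}(e+u)}{u^{1/4}}\quad(u>0),\qquad\quad
F_n(t)\geq \frac{\ln^{n-1}(e+t)}{C\,t^{1/4}}\quad(t\geq1).
\end{equation}

\begin{remark}
The idea that the logarithms come from products of independent variables with the same tail index is that of \cite{PS}. We need it only at the point $(0,1)$, where the law of $V_1$ is explicit and the constant can be followed.
\end{remark}

\begin{proof}
By scaling we may take $b=1$. The case $n=1$ is in \eqref{eq:marg}. Assume the result for some $n\geq 1$, and write $\tau_{n+1}=\tau_1+Y$. By the strong Markov property, scaling and \eqref{eq:marg},
$$\Pb_{(0,1)}(Y>t)=\frac{3}{2\pi}\int_0^{+\infty}F_n(t/z^2)\,\frac{z^{3/2}}{1+z^3}\,dz .$$
For $t\geq e$, the change of variable $t/z^2=t^r$ turns this into
$$\frac{t^{1/4}}{(\ln t)^n}\,\Pb_{(0,1)}(Y>t)=\frac{3}{4\pi}\int_\R \frac{t^{r/4}F_n(t^r)}{(\ln t)^{n-1}}\;\frac{dr}{1+t^{3(r-1)/2}} .$$
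As $t\to+\infty$, the integrand tends to $c_nr^{n-1}1_{\{0<r<1\}}$ for $r\notin\{0,1\}$. It is at most $e^{r/4}$ for $r<0$, and by \eqref{eq:bounds} at most $C(2+r)^{n-1}\min(1,e^{-3(r-1)/2})$ for $r>0$. By dominated convergence, the right-hand side tends to $\frac{3}{4\pi}\frac{c_n}{n}=c_{n+1}$. Finally, for $0<\varepsilon<1$,
$$\Pb_{(0,1)}(Y>t)\;\leq\; F_{n+1}(t)\;\leq\;\Pb_{(0,1)}\big(Y>(1-\varepsilon)t\big)+F_1(\varepsilon t).$$
The last term is $O(t^{-1/4})$, which is negligible because $n\geq1$. We conclude by letting $t\to+\infty$, then $\varepsilon\to0$.
\end{proof}

\subsection{Reduction to the axis}

\begin{lemma}\label{lem:reduction}
For $x>0$, $y\in\R$, $n\geq1$ and $t>0$,
\begin{equation}\label{eq:reduction}
\Pb_{(x,y)}(\tau_n>t)=\int (F_{n-1}+F_n)\left(\frac{t-s}{w^2}\right)\nu(ds,dw).
\end{equation}
\end{lemma}

\begin{remark}
For $n=1$ this is an integrated form of the formula of \cite{Lac1}. The difference between the identities of ranks $n$ and $1$ appears in \cite{Pro} as a relation between Laplace transforms, deduced from that formula and a symmetry relation. We obtain \eqref{eq:reduction} by counting crossings with their signs.
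\end{remark}

\begin{proof}
Let $a_j=\Pb_{(x,y)}(\tau_j\leq t)$. By \eqref{eq:rice} and Lemma \ref{lem:gauss}, $\sum_j a_j<\infty$. For $k\geq0$, the function
$$g(s,z)=-\operatorname{sgn}(z)\,(1-F_k)\left(\frac{t-s}{z^2}\right)$$
is bounded and vanishes for $s>t$, so \eqref{eq:rice} applies to it. Together with \eqref{eq:markov}, this gives
$$\sum_{j\geq1}(-1)^{j-1}a_{j+k}=\int(1-F_k)\left(\frac{t-s}{w^2}\right)\nu(ds,dw).$$
When we add the identities for $k=n-1$ and $k=n$, the series telescopes:
$$\Pb_{(x,y)}(\tau_n\leq t)=\int(2-F_{n-1}-F_n)\left(\frac{t-s}{w^2}\right)\nu(ds,dw).$$
As $|\nu|$ is finite, letting $t\to+\infty$ yields $1=\int 2\,d\nu$. Subtracting gives \eqref{eq:reduction}.
\end{proof}

\subsection{The penalization theorem}

\begin{theorem}\label{theo:main}
Let $x>0$, $y\in\R$ and $n\geq1$. Then $h(x,y)>0$, and:
\begin{enumerate}[$i)$]
\item The tail of the $n^{\text{th}}$ passage time satisfies
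$$\Pb_{(x,y)}(\tau_n>t)\;\equi_{t\to+\infty}\;\frac{3\,\Gamma(1/4)}{2^{3/4}\pi^{3/2}\,(n-1)!}\left(\frac{3}{4\pi}\right)^{n-1}\frac{(\ln t)^{n-1}}{t^{1/4}}\;h(x,y).$$
\item For every $s\geq0$, uniformly in $\Lambda_s\in\F_s$,
$$\lim_{t\to+\infty}\Pb_{(x,y)}\big(\Lambda_s\,\big|\,\tau_n>t\big)=\E_{(x,y)}\left[\frac{h(X_s,B_s)}{h(x,y)}\,1_{\{\tau_1>s\}}\,1_{\Lambda_s}\right].$$
\end{enumerate}
In particular the limit is the same for all $n$: it is the law of integrated Brownian motion conditioned not to hit $0$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{Pro} of July 2013, Point $i)$ is stated with the constant
$$\frac{2^{1/4}\Gamma(1/4)}{\sqrt\pi\,(n-1)!}\left(\frac{9}{4\pi^2}\right)^{n/2}=2^{n-1}c_n,$$
which is too large when $n\geq2$. The discrepancy comes from two slips in Section 6 there. A factor $2$ is lost in the equivalent $1/\cosh(\frac32\operatorname{Argcosh}(1+v))\sim 2(2v)^{-3/2}$ and in its analogue for $\sinh$, and the factor $2^{-n}$ in front of $\beta_n$ is omitted. Restoring both gives $c_n$. Point $ii)$ is not affected.
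\end{remark}

\begin{proof}
\emph{Step 1: the ratio limit.} We show that
\begin{equation}\label{eq:ratio}
\lim_{t\to+\infty}\frac{\Pb_{(x,y)}(\tau_n>t)}{F_n(t)}=h(x,y),
\end{equation}
by dominated convergence in \eqref{eq:reduction}, as in Breiman's lemma on products \cite{Bre}. For fixed $s,w>0$, Proposition \ref{prop:axis} gives
$$\frac{F_n\big((t-s)/w^2\big)}{F_n(t)}\longrightarrow\sqrt w\qquad\text{and}\qquad\frac{F_{n-1}\big((t-s)/w^2\big)}{F_n(t)}\longrightarrow0 .$$
For $t\geq1$, both ratios are at most $C(1+s+w^2)^{1/4}$. Indeed, if $s\leq t/2$, then \eqref{eq:bounds} gives
$$F_n\left(\frac{t-s}{w^2}\right)\leq F_n\left(\frac{t}{2(1+w^2)}\right)\leq C(1+w^2)^{1/4}F_n(t),$$
and if $s>t/2$, it gives $1/F_n(t)\leq Ct^{1/4}\leq C(2s)^{1/4}$. This bound is $|\nu|$-integrable by Lemma \ref{lem:gauss}. Hence the limit in \eqref{eq:ratio} is $\int\sqrt w\,d\nu=h(x,y)$. In particular $h\geq0$.\\

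\noindent
\emph{Step 2: $h$ is invariant and positive.} Since $X_t=x+yt+\int_0^t(B_u-y)\,du$, the probability $\Pb_{(x,y)}(\tau_1>t)$ is non-decreasing in $x$ and in $y$ on the set $\{x>0\}\cup\{x=0,\,y>0\}$. Let $u>0$, $v\in\R$ and $\lambda=1+u+|v|$. By monotonicity, scaling and \eqref{eq:ratio} at the point $(1,1)$,
$$\Pb_{(u,v)}(\tau_1>t)\leq\Pb_{(\lambda^3,\lambda)}(\tau_1>t)=\Pb_{(1,1)}(\tau_1>t/\lambda^2)\leq C\sqrt\lambda\;t^{-1/4}\qquad(t>0),$$
with an absolute constant $C$. We may therefore divide the Markov identity
$$\Pb_{(x,y)}(\tau_1>t)=\E_{(x,y)}\left[1_{\{\tau_1>s\}}\,\Pb_{(X_s,B_s)}(\tau_1>t-s)\right]$$
by $F_1(t)$ and let $t\to+\infty$ under the expectation. We get
\begin{equation}\label{eq:inv}
h(x,y)=\E_{(x,y)}\left[h(X_s,B_s)\,1_{\{\tau_1>s\}}\right].
\end{equation}
For $u,v>0$, monotonicity also gives $\Pb_{(u,v)}(\tau_1>t)\geq F_1(t/v^2)$, so that $h(u,v)\geq\sqrt v$. Choose $s>0$ with $s(|y|+1)<x$. The event $\{\inf_{r\leq s}B_r>-|y|-1,\ B_s>0\}$ has positive probability and is contained in $\{\tau_1>s\}$. Thus $h(x,y)>0$ by \eqref{eq:inv}, and Point $i)$ follows from \eqref{eq:ratio} and Proposition \ref{prop:axis}.\\

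\noindent
\emph{Step 3: the penalization.} We conclude with Scheff\'e's argument. Fix $s\geq0$ and set, for $t>s$,
$$D_t=\frac{\Pb_{(x,y)}(\tau_n>t\,|\,\F_s)}{\Pb_{(x,y)}(\tau_n>t)},\qquad\qquad M=\frac{h(X_s,B_s)}{h(x,y)}\,1_{\{\tau_1>s\}} .$$
Both variables have mean $1$, the second one by \eqref{eq:inv}. On $\{\tau_1>s\}$ we have $X_s>0$, and the numerator of $D_t$ is $\Pb_{(X_s,B_s)}(\tau_n>t-s)$, so $D_t\to M$ by Point $i)$. On the complement, $M=0\leq D_t$. Hence $(M-D_t)^+$ tends to $0$ a.s. and is bounded by $M$, so that
$$\E_{(x,y)}\big[|D_t-M|\big]=2\,\E_{(x,y)}\big[(M-D_t)^+\big]\xrightarrow[t\to+\infty]{}0 .$$
This is Point $ii)$.
\end{proof}

\section{Appendix: Proofs of Lemma \ref{lem:gauss} and of (\ref{eq:marg})}\label{sec:4}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Put $m=y+3x/s$ and $R=6x^2/s^3+6xy/s^2+2y^2/s$. The exponent in \eqref{eq:p} is $-R-2z^2/s-2zm/s$. Let $A(s)=\exp\big(\frac{4m^2}{7s}-R\big)$. For $w>0$, the inequalities $2w|m|\leq\frac74w^2+\frac47m^2$ and $|e^a-e^{-a}|\leq2|a|e^{|a|}$ give
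$$p_s(\pm w)\leq C\,\frac{A(s)}{s^2}\,e^{-w^2/(4s)},\qquad\quad |p_s(-w)-p_s(w)|\leq C\,\frac{|m|A(s)}{s^3}\;w\,e^{-w^2/(4s)} .$$
Now $\ln A(s)\sim-6x^2/(7s^3)$ as $s\to0$, and $A(s)\to1$ as $s\to+\infty$. Hence $A(s)/s^2$ is bounded, which proves the first assertion, and $|m|A(s)/s^3\leq C(1+s)^{-3}$. With $w=u\sqrt s$, the second integral of the lemma is then at most
$$C\int_0^{+\infty}\frac{s^{3/2}\,ds}{(1+s)^{11/4}}\;\int_0^{+\infty}(1+u^2)^{1/4}u^2e^{-u^2/4}\,du<\infty .\qedhere$$
\end{proof}

\begin{proof}[Proof of \eqref{eq:marg}]
Let $a=1-z+z^2$. Integrating \eqref{eq:mck} first over $t<4z/\theta$, and using $a+3z=(1+z)^2$, we find
$$\int_0^{+\infty}f(t,z)\,dt=\frac{3z}{2\sqrt2\,\pi a}\int_0^{+\infty}e^{-\theta(1+z)^2/(2z)}\frac{d\theta}{\sqrt{\pi\theta}}=\frac{3}{2\pi}\,\frac{z^{3/2}}{a(1+z)},$$
and $a(1+z)=1+z^3$. For the tail of $\tau_1$, put $z=u\sqrt t$. The inner integral in \eqref{eq:mck} is at most $4\sqrt{u/\pi}\;t^{-1/4}$, and is equivalent to this quantity as $t\to+\infty$. Since $a\geq3z^2/4$, dominated convergence gives
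$$t^{5/4}\int_0^{+\infty}f(t,z)\,dz\xrightarrow[t\to+\infty]{}\frac{12}{\sqrt2\,\pi^{3/2}}\int_0^{+\infty}u^{3/2}e^{-2u^2}du=\frac{12}{\sqrt2\,\pi^{3/2}}\,\frac{\Gamma(1/4)}{2^{17/4}}=\frac{c_1}{4}.$$
Integrating in $t$ yields $F_1(t)\sim c_1t^{-1/4}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}
J.-M. Aza\"is and M. Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, Hoboken, 2009.

\bibitem{Bre}
L. Breiman. On some limit theorems similar to the arc-sin law. \emph{Theory Probab. Appl.} 10 (1965), 323--331.

\bibitem{Bur}
T. W. Burkhardt. First passage of a randomly accelerated particle. arXiv:1603.07017.

\bibitem{DGL}
G. De Smedt, C. Godr\`eche and J.-M. Luck. Partial survival and inelastic collapse for a randomly accelerated particle. \emph{Europhys. Lett.} 53 (2001), 438--443.

\bibitem{Gol}
M. Goldman. On the first passage of the integrated Wiener process. \emph{Ann. Math. Statist.} 42 (1971), 2150--2155.

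\bibitem{GJW}
P. Groeneboom, G. Jongbloed and J. A. Wellner. Integrated Brownian motion, conditioned to be positive. \emph{Ann. Probab.} 27 (1999), 1283--1303.

\bibitem{Lac1}
A. Lachal. Sur le premier instant de passage de l'int\'egrale du mouvement brownien. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 27 (1991), 385--405.

\bibitem{Lac2}
A. Lachal. Les temps de passage successifs de l'int\'egrale du mouvement brownien. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 1--36.

\bibitem{McK}
H. P. McKean. A winding problem for a resonator driven by a white noise. \emph{J. Math. Kyoto Univ.} 2 (1963), 227--235.

\bibitem{Pro}
C. Profeta. Some limiting laws associated with the integrated Brownian motion. \emph{ESAIM Probab. Stat.} 19 (2015), 148--171. Section numbers refer to arXiv:1307.1395 (July 2013).

\bibitem{PS}
C. Profeta and T. Simon. Windings of the stable Kolmogorov process. arXiv:1407.1597.

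\bibitem{RY}
B. Roynette and M. Yor. \emph{Penalising Brownian Paths}. Lecture Notes in Mathematics 1969, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
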